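# IV Estimation of Heterogeneous Peer Effects from a Single Cross-Section of a Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that the average endogenous peer effect can be estimated at rate $\sqrt N$ from one cross-section of one network, when every unit has its own unknown and possibly nonlinear response to its peers. Conventional instrumental variables (IV) estimators are inconsistent in this setting, because a unit's response feeds back into its own exposure. We remove this feedback exactly by thresholding the structural residual and weighting it by the inverse density of a randomised incentive. The resulting estimator is rate-optimal and asymptotically normal, and its standard error is consistently estimable. The range of the incentive must be a sufficiently large multiple of the range of the unobserved heterogeneity, and we show that this requirement is sharp up to a constant factor. With linear responses, the rate is preserved under arbitrary bounded correlated effects, and every moment of the peer coefficient is $\sqrt N$-estimable when the effect of the incentive is common across units.

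## 1 Introduction

Individuals, firms and regions respond to the behaviour of their neighbours, and they do not all respond alike. Some students follow their classmates closely while others ignore them. Some firms match the research spending of their partners while others do not. The linear-in-means model (Manski, 1993) summarises these responses by one coefficient, which is usually estimated with neighbours' characteristics as instruments (Kelejian and Prucha, 1998; Bramoullé et al., 2009).

Once responses differ, this procedure no longer estimates their average. A unit that reacts strongly to its peers also amplifies any shock that reaches it through them, so it receives too much weight. Angrist et al. (2000) derive the weighted average that IV recovers in a model of supply and demand. Menzel (2026) obtains weighted averages of the same kind from one network experiment. Mogstad et al. (2024) study what conventional estimands reveal, short of point identification, in the heterogeneous linear-in-means model.

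Existing methods that go beyond weighted averages rely on replication or on parametric restrictions. Aquaro et al. (2021) and Chen et al. (2022) estimate a coefficient for each unit from a long time series. Masten (2018) identifies the marginal distributions of random coefficients from many independent copies of a small linear system. Trinh and Montoya-Blandón (2026) use one cross-section, with finitely many types and normal errors. Table 1.1 summarises these contributions.[^1] To our knowledge, it has remained open whether the average peer effect can be estimated at the parametric rate from a single observation of a network, without a parametric model for the heterogeneity.

**Table 1.1: Comparison with the literature on heterogeneous peer effects**

| Paper | Data | Unit-specific responses | Object recovered |
|---|---|---|---|
| Aquaro et al. (2021); Chen et al. (2022) | Long panel | Linear | Unit and mean coefficients |
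| Masten (2018) | Many small systems | Linear | Marginal distributions |
| Trinh and Montoya-Blandón (2026) | One cross-section | Linear, finitely many types | Posterior distribution |
| Menzel (2026) | One cross-section | Nonlinear | Weighted average effects |
| **This paper** | One cross-section | Nonlinear | Mean effect, at rate $\sqrt N$ |

We answer this question affirmatively for networks of bounded degree in which units receive a randomised continuous incentive, which we call the dose. Individual responses are arbitrary contractions, drawn independently, and only their mean is linear. We also show that the mean is not identified when the dose varies too little. Masten and Menzel allow dependence among the responses of different units, so our results do not nest theirs.

Our approach rests on one observation. The event that a unit's residual exceeds a threshold depends on the unit's response only through its value at one exposure level, and that level is determined by the other units alone. The special-regressor transformation of Lewbel (2000) converts this event into a linear moment condition that is free of feedback.

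Throughout, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the column and row sum norms, and $|\mathbf W|$ is the matrix of absolute entries of $\mathbf W$. Units $i$ and $j$ are neighbours if $w_{ij}\ne0$ or $w_{ji}\neq0$, and $d(i,j)$ is the associated graph distance. The positive constants $c$ and $C$ may change from line to line. They depend only on the quantities held fixed in the assumptions, and never on $N$.

[^1]: In related work, Herstad et al. (2026) let a peer's influence depend on that peer's outcome rank, with coefficients common across recipients. Li and Lunde (2026) prove central limit theorems for heterogeneous spatial autoregressions on sparse random graphs.

## 2 Model and Estimation Approach

We consider the model
$$
y_i=\beta_ix_i+h_i(z_i),\qquad z_i=\sum_{j=1}^Nw_{ij}y_j,\qquad i=1,\dots,N. \tag{2.1}
$$
Here $y_i$ is the outcome, $z_i$ is the exposure to peers, and $x_i$ is the dose, such as a subsidy. The dose has known density $f$. The researcher observes $\mathbf W=(w_{ij})$ and one realisation of $(y_i,x_i)_{i\le N}$. The type $\omega_i=(\beta_i,h_i)$ consists of a positive number and a function, both unobserved.

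The parameter of interest is the number $\psi$ such that, for all $i$ and $z$,
$$
\mathbb E\big[\beta_i^{-1}h_i(z)\big]=\eta_i+\kappa_i\psi z,\qquad \kappa_i=\mathbb E\big[\beta_i^{-1}\big], \tag{2.2}
$$
where $\eta_i$ is an unrestricted unit-specific constant. If $\beta_i$ is common across units, or independent of $h_i$, then $\psi$ is the slope of the mean response $\mathbb Eh_i(z)$. In particular, $\psi=\mathbb E\psi_i$ in the random-coefficient model $h_i(z)=\varepsilon_i+\psi_iz$. In general, $\psi$ is the mean slope when responses are measured in units of the dose.

To describe the feedback, hold $y_i$ fixed at a value $y$ and let the remaining $N-1$ equations determine the other outcomes. Denote the resulting exposure of unit $i$ by $Z_i(y)$. This function does not depend on $(x_i,\omega_i)$. In the random-coefficient model it is affine, $Z_i(y)=Z_i(0)+g_iy$, so that
$$
z_i=\frac{Z_i(0)+g_i(\beta_ix_i+\varepsilon_i)}{1-\psi_ig_i}. \tag{2.3}
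$$
There are therefore two sources of endogeneity. The numerator contains $\varepsilon_i$, which conventional instruments deal with. The denominator makes the effect of every instrument on $z_i$ depend on $\psi_i$, which they do not.

For a trial slope $b\in[-1,1]$ and a threshold $t$, define $\tilde z_i(t,b)$ and $x_i^*(t,b)$ by
$$
\tilde z_i=Z_i(t+b\tilde z_i),\qquad x_i^*=\beta_i^{-1}\{t+b\tilde z_i-h_i(\tilde z_i)\}. \tag{2.4}
$$
Thus $\tilde z_i$ is the exposure that unit $i$ would face if it followed the rule $y_i=t+bz_i$. It does not depend on $(x_i,\omega_i)$. Proposition A.1 shows that
$$
y_i-bz_i>t\quad\Longleftrightarrow\quad x_i>x_i^*(t,b). \tag{2.5}
$$
The left side is observed. The right side is a threshold-crossing model in which $h_i$ is evaluated at an exogenous point.

Let $K$ be a Lipschitz probability density supported on $[-\ell,\ell]$, with distribution function $\Lambda$. The bandwidth $\ell$ is fixed as $N$ grows. Define the transformed residual
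$$
u_i(b)=\frac{\Lambda(y_i-bz_i)-1\{x_i>0\}}{f(x_i)}. \tag{2.6}
$$
Given instruments $v_i$ constructed from the doses of other units, set
$$
S_N(b)=\frac1N\sum_{i=1}^Nv_iu_i(b).
$$
The estimator $\widehat\psi$ is the smallest minimiser of $|S_N(b)|$ over $[-1,1]$. Computing it requires a one-dimensional search. None of $\beta_i$, $h_i$, $\eta_i$ or $Z_i$ is estimated.

**Remark 2.1.** The inverse-density weighting in (2.6) is due to Lewbel (2000), who uses it for binary outcomes. Thresholding a structural residual is familiar from IV quantile regression (Chernozhukov and Hansen, 2005), and $Z_i$ is a standard leave-one-out construction. The new step is to combine them through (2.5). The outcome here is continuous, and we threshold it deliberately in order to cut the feedback loop.

## 3 Assumptions and Asymptotic Theory

### 3.1 Assumptions

The constants below, the density $f$ and the kernel $K$ are fixed. The network and the distributions of the types may change with $N$.

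**Assumption 1 (network).** $\mathbf W$ is nonrandom, $w_{ii}=0$ and $\|\mathbf W\|_\infty\le1$. Each unit has at most $\Delta$ neighbours. With $a$ as in Assumption 2, there are $C_W$ and $r\in[a,1)$ such that $a^m\||\mathbf W|^m\|_1\le C_Wr^m$ for all $m\ge0$.

**Assumption 2 (responses).** The types $\omega_1,\dots,\omega_N$ are independent and satisfy (2.2). For some $a\in(0,1)$,
$$
0<\underline\beta\le\beta_i\le\bar\beta,\qquad |h_i(0)|\le H,\qquad |h_i(z)-h_i(z')|\le a|z-z'|.
$$

**Assumption 3 (dose).** The $x_i$ are i.i.d. and independent of the types. Their density $f$ vanishes outside $[-L,L]$. On $[-L,L]$ it is Lipschitz and at least $\underline f>0$.

**Assumption 4 (instruments).**

(a) For a fixed $R\geq1$, $v_i$ is a function of $\{x_k:1\le d(i,k)\le R\}$, with $|v_i|\le C$ and $\mathbb Ev_i=0$.

(b) Almost surely on $\{v_i\ne0\}$, $|x_i^*(t,b)|\le L$ for all $|t|\le\ell$ and $|b|\le1$.

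(c) $\inf_{|b|\le1}|D_N(b)|\ge c$, where
$$
D_N(b)=\frac1N\sum_{i=1}^N\kappa_i\,\mathbb E\Big[v_i\int\tilde z_i(t,b)K(t)\,dt\Big].
$$

**Assumption 5 (complements and dose range).**

(a) $w_{ij}\ge0$ and $N^{-1}\sum_{i,j}w_{ij}^2\ge c_w>0$.

(b) Each $h_i$ is nondecreasing.

(c) $\underline\beta L>2H/(1-a)^2$.

Assumption 1 covers the row-normalised adjacency matrix of any undirected graph of bounded degree. In that case reversibility gives $\|\mathbf W^m\|_1\le\Delta$. It also covers directed networks of bounded degree with $\|\mathbf W\|_\infty\le1$ and $a\|\mathbf W\|_1<1$.

Assumption 2 guarantees a unique equilibrium and implies $|\psi|\le a$. The types need not be identically distributed, and no smoothness is imposed on their distribution. The assumptions may be read conditionally on the network and on common shocks. The constants $\eta_i$ then absorb correlated effects.

Assumption 3 describes an experiment. Together with (2.1), it requires that one unit's dose affect the others only through outcomes.

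Assumption 4(b) is an overlap condition, and 4(c) is a relevance condition. Assumption 4 places no restriction on the signs of the responses. Assumption 5 gives primitive conditions under which suitable instruments exist.

### 3.2 Asymptotic Theory

Our first result is an exact moment identity.

**Theorem 3.1.** *Under Assumptions 1–3 and 4(a)–(b), for every $N$, $i$ and $|b|\le1$,*
$$
\mathbb E[v_iu_i(b)]=(\psi-b)\,\kappa_i\,\mathbb E\Big[v_i\int\tilde z_i(t,b)K(t)\,dt\Big].
$$
*Hence $\mathbb ES_N(b)=(\psi-b)D_N(b)$. Under Assumption 4(c), $\psi$ is the unique zero of this function on $[-1,1]$.*

For inference, let $\sigma_N^2=N\operatorname{Var}(S_N(\psi))$ and define
$$
\widehat D=\frac1N\sum_{i=1}^N\frac{v_iz_iK(y_i-\widehat\psi z_i)}{f(x_i)},\qquad
\widehat\sigma^2=\frac1N\sum_{i,j:\,d(i,j)\le m_N}v_iu_i(\widehat\psi)\,v_ju_j(\widehat\psi).
$$
The second quantity is a network HAC estimator of the kind studied by Kojevnikov et al. (2021).

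**Theorem 3.2.** *Under Assumptions 1–4,*
$$
\mathbb E(\widehat\psi-\psi)^2\le C/N.
$$
*If also $\sigma_N^2\ge c$, $m_N\to\infty$ and $m_N=o(\log N)$, then $\widehat D-D_N(\psi)\to_p0$, $\widehat\sigma^2-\sigma_N^2\to_p0$, and*
$$
\frac{\sqrt N\,\widehat D\,(\widehat\psi-\psi)}{\widehat\sigma}\xrightarrow{d}N(0,1).
$$

The theorem applies along every sequence of models with fixed constants. The usual confidence interval is therefore uniformly valid, whether feedback and heterogeneity are strong, weak or absent.

We next construct instruments. Let $\mu_\ell=\mathbb E[x_1\mid|x_1|\le\ell]$ and
$$
J_i=1\{|x_k|\le\ell\text{ whenever }1\le d(i,k)\le R\},\qquad v_i=J_i\sum_jw_{ij}(x_j-\mu_\ell). \tag{3.1}
$$
This is the usual spatial lag of the dose, used only when nearby doses are moderate.

**Proposition 3.1.** *Under Assumptions 1–3 and 5, there are $\ell$ and $R$, depending only on $(a,H,\underline\beta,\bar\beta,L)$, such that the instruments (3.1) satisfy Assumption 4 and $\sigma_N^2\ge c$. Thus all conclusions of Theorem 3.2 hold.*

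The following theorem shows that the rate cannot be improved and that a condition of the form 5(c) cannot be dropped.

**Theorem 3.3.**

*(a) Fix a network and a dose density, with $\underline\beta\le1\le\bar\beta$. Every estimator has mean squared error at least $c/N$ under some distribution of types satisfying Assumptions 2 and 5(b).*

*(b) Let the network consist of disjoint pairs with unit weights, let $\beta_i=1$, and suppose that $L\le aH/6$. There are two i.i.d. distributions of types that satisfy Assumptions 2 and 5(b), generate the same distribution of the data, and have values of $\psi$ differing by $a^2/32$.*

**Remark 3.1.** Take $\beta_i=1$. Then $\psi$ is uniformly $\sqrt N$-estimable when $L/H>2/(1-a)^2$, and it can be unidentified when $L/H\le a/6$. The importance of support conditions for special regressors is well known (Magnac and Maurin, 2007; Khan and Tamer, 2010). Part (b) shows that here the requirement applies to every estimator. The construction uses nonlinear responses, so it does not settle what a narrow dose permits when all responses are linear.

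## 4 Illustration: The Random-Coefficient Spatial Autoregression

We now specialise to
$$
y_i=\psi_i\sum_jw_{ij}y_j+\beta_ix_i+\varepsilon_i. \tag{4.1}
$$
Assumptions 1–3 and 5 are maintained unless stated otherwise, and $\widehat\psi$ uses the instruments of Proposition 3.1.

We first quantify the failure of the conventional estimator
$$
\widehat\psi_{IV}=\frac{\sum_i\bar x_iy_i}{\sum_i\bar x_iz_i},\qquad \bar x_i=\sum_jw_{ij}(x_j-\mathbb Ex_j).
$$

**Proposition 4.1.** *If $\beta_i=1$ and the $\psi_i$ are identically distributed, then*
$$
\widehat\psi_{IV}-\psi\ \ge\ (1-a)\,\psi\operatorname{Var}(\psi_1)\,\frac1N\sum_i\Big(\sum_jw_{ij}^2\Big)\Big(\sum_jw_{ij}w_{ji}\Big)+o_p(1).
$$

On a row-normalised undirected graph without isolated units, the bias is therefore at least $(1-a)\psi\operatorname{Var}(\psi_1)/\Delta^2$. Conventional IV is inconsistent on every such network as soon as the coefficients vary, even though the dose is randomised.

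With linear responses, our estimator requires independence only of the slopes.

**Proposition 4.2.** *Let the pairs $(\beta_i,\psi_i)$ be independent across units, with $\mathbb E(\psi_i/\beta_i)=\kappa_i\psi$. Let the intercepts satisfy $|\varepsilon_i|\le H$, but depend arbitrarily on each other and on all the slopes. If the doses are independent of all these variables, then $\mathbb E(\widehat\psi-\psi)^2\le C/N$.*

The intercepts may thus contain lagged outcomes, interactive effects and other covariates. In a heterogeneous spatial dynamic panel, a dose randomised in a single period suffices to estimate $\psi$ at rate $\sqrt N$.

Finally, the same cross-section reveals the distribution of the coefficients.

**Theorem 4.1.** *Suppose that the pairs $(\beta_i,\psi_i)$ are identically distributed. For all integers $0\le j\le k$, the moment*
$$
\theta_{kj}=\mathbb E\big[\beta_i^{-k}(\psi-\psi_i)^j\big]
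$$
*has an estimator with error $O_p(N^{-1/2})$. Moreover, $\mathbb E\varphi(\beta_i,\psi_i)$ is consistently estimable for every continuous function $\varphi$.*

If $\beta_i$ is common or independent of $\psi_i$, then $\theta_{kk}/\theta_{k0}=\mathbb E(\psi-\psi_i)^k$. Every moment of $\psi_i$, including its variance, is then $\sqrt N$-estimable. If $\beta_i$ and $\psi_i$ are dependent, the unweighted mean $\mathbb E\psi_i$ remains consistently estimable, although we do not claim the parametric rate for it.

## 5 Concluding Remarks

This paper shows that the average peer effect can be estimated at the parametric rate from one cross-section, without a parametric model for individual responses. Thresholding the residual isolates an exposure that the unit cannot influence, and a randomised dose turns this into an exact moment condition.

The results require bounded heterogeneity, bounded degree, responses that are independent across units, and a dose with a known density and a wide range. Theorem 3.3 shows that the range condition is needed in our model. We have not optimised constants or examined finite-sample performance. The trimming in (3.1) can be costly, which makes the efficient choice of dose distribution and instruments a natural next question.

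## References

Angrist, J. D., Graddy, K., and Imbens, G. W. (2000). The interpretation of instrumental variables estimators in simultaneous equations models with an application to the demand for fish. *Review of Economic Studies*, 67:499–527.

Aquaro, M., Bailey, N., and Pesaran, M. H. (2021). Estimation and inference for spatial models with heterogeneous coefficients: An application to US house prices. *Journal of Applied Econometrics*, 36:18–44.

Bramoullé, Y., Djebbari, H., and Fortin, B. (2009). Identification of peer effects through social networks. *Journal of Econometrics*, 150:41–55.

Chen, J., Shin, Y., and Zheng, C. (2022). Estimation and inference in heterogeneous spatial panels with a multifactor error structure. *Journal of Econometrics*, 229:55–79.

Chernozhukov, V. and Hansen, C. (2005). An IV model of quantile treatment effects. *Econometrica*, 73:245–261.

Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Annals of Statistics*, 9:586–596.

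Herstad, E. I., Houndetoungan, A., and Shin, M. (2026). Identification of heterogeneous peer effects. arXiv:2410.14317.

Kelejian, H. H. and Prucha, I. R. (1998). A generalized spatial two-stage least squares procedure for estimating a spatial autoregressive model with autoregressive disturbances. *Journal of Real Estate Finance and Economics*, 17:99–121.

Khan, S. and Tamer, E. (2010). Irregular identification, support conditions, and inverse weight estimation. *Econometrica*, 78:2021–2042.

Kojevnikov, D., Marmer, V., and Song, K. (2021). Limit theorems for network dependent random variables. *Journal of Econometrics*, 222:882–908.

Lewbel, A. (2000). Semiparametric qualitative response model estimation with unknown heteroscedasticity or instrumental variables. *Journal of Econometrics*, 97:145–177.

Lewbel, A., McFadden, D., and Linton, O. (2011). Estimating features of a distribution from binomial data. *Journal of Econometrics*, 162:170–188.

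Li, W. and Lunde, R. (2026). Central limit theorems and network-free inference for heterogeneous spatial autoregressions on sparse graphons. arXiv:2610.40630.

Magnac, T. and Maurin, E. (2007). Identification and information in monotone binary models. *Journal of Econometrics*, 139:76–104.

Manski, C. F. (1993). Identification of endogenous social effects: The reflection problem. *Review of Economic Studies*, 60:531–542.

Masten, M. A. (2018). Random coefficients on endogenous variables in simultaneous equations models. *Review of Economic Studies*, 85:1193–1250.

McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. *Annals of Probability*, 2:620–628.

Menzel, K. (2026). Fixed-population causal inference for models of equilibrium. arXiv:2501.19394.

Mogstad, M., Torgovitsky, A., and Volpe, O. (2024). Peer effects in linear-in-means models with heterogeneous interaction effects. Working paper.

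Trinh, D. and Montoya-Blandón, S. (2026). Heterogeneous peer effects with endogenous network formation. arXiv:2606.24850.

## Appendix A: Proofs of the Main Theoretical Results

Write $\xi_k=(x_k,\omega_k)$. Let $n_m=(\Delta+1)^m$, which bounds the size of a ball of radius $m$. We use two standard results.

- **Efron and Stein (1981).** If changing the $k$th argument of a function of independent variables changes its value by at most $b_k$, then its variance is at most $\frac12\sum_kb_k^2$.
- **McLeish (1974).** If a martingale difference array satisfies $\max_k|X_{Nk}|\le CN^{-1/2}$ and $\sum_kX_{Nk}^2\to_p1$, then $\sum_kX_{Nk}\to_dN(0,1)$.

We begin with a deterministic result.

**Proposition A.1.** *Under Assumption 1 and the bounds in Assumption 2, model (2.1) has a unique solution and $Z_i$ is $a$-Lipschitz. For $|b|\le1$, (2.4) has a unique solution, which is continuous in $(t,b)$, and (2.5) holds. Moreover, $y_i-bz_i=t$ if and only if $x_i=x_i^*(t,b)$, in which case $z_i=\tilde z_i(t,b)$.*

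**Proof.** The right side of (2.1) is an $a$-contraction in the supremum norm. This remains true when one outcome is held fixed, so both systems have unique solutions.

If the fixed value of $y_i$ moves by $\delta$, the largest change $e$ in the other outcomes satisfies $e\le a\max(e,|\delta|)$. Hence $e\le a|\delta|$. Since $w_{ii}=0$, $Z_i$ is $a$-Lipschitz. The map $z\mapsto Z_i(t+bz)$ is therefore a contraction, which gives the claims about (2.4).

In equilibrium, $z_i=Z_i(y_i)$ and $x_i=X_i(y_i)$, where
$$
X_i(y)=\beta_i^{-1}\{y-h_i(Z_i(y))\}.
$$
Both $X_i$ and $y\mapsto y-bZ_i(y)$ are strictly increasing bijections of $\mathbb R$. At $y=t+b\tilde z_i$ they take the values $x_i^*$ and $t$, respectively. The remaining claims follow. $\square$

**Proof of Theorem 3.1.** Condition on all types and on the doses other than $x_i$. On $\{v_i\ne0\}$, (2.5) and Assumption 4(b) give
$$
\begin{aligned}
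\mathbb E[u_i(b)\mid\omega,x_{-i}]
&=\int K(t)\int_{-L}^L\big(1\{x>x_i^*(t,b)\}-1\{x>0\}\big)\,dx\,dt\\
&=-\int K(t)\,x_i^*(t,b)\,dt\\
&=\int K(t)\,\beta_i^{-1}\{h_i(\tilde z_i)-b\tilde z_i-t\}\,dt .
\end{aligned}\tag{A.1}
$$
The pair $(v_i,\tilde z_i)$ is independent of $\omega_i$. Multiplying by $v_i$ and integrating over $\omega_i$ with (2.2) yields
$$
v_i\int K(t)\{\eta_i-\kappa_it+\kappa_i(\psi-b)\tilde z_i(t,b)\}\,dt.
$$
Take expectations and use $\mathbb Ev_i=0$. $\square$

The next proposition controls dependence across the network. Outcomes and exposures are bounded by $(\bar\beta L+H)/(1-a)$. Call an array $(s_i)$ *local* if $s_i$ is a uniformly bounded function of $(y_i,z_i)$ and $\{x_k:d(i,k)\le R\}$ that is uniformly Lipschitz in $(y_i,z_i)$. The summands of $S_N(b)$ and of its derivative $S_N'(b)$ are local, uniformly in $|b|\le1$. They are also uniformly Lipschitz in $b$.

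**Proposition A.2.** *Under Assumptions 1–3, let $(s_i)$ be local. There are constants $c_{ik}$ such that changing $(\xi_k)_{k\in A}$ changes $s_i$ by at most $\sum_{k\in A}c_{ik}$. The row and column sums of $(c_{ik})$ are at most $C$. For $m\ge R$, the same sums restricted to $d(i,k)>m$ are at most $Cr^m$. Consequently, $\operatorname{Var}(\sum_is_i)\le CN$.*

**Proof.** Let $\mathbf G=\sum_{m\ge0}a^m|\mathbf W|^m$. Mark the changed configuration by primes, and set
$$
e_k=|\beta_kx_k+h_k(z_k)-\beta_k'x_k'-h_k'(z_k)|.
$$
Then $e_k\le C1\{k\in A\}$, and $|\mathbf y-\mathbf y'|\le\mathbf e+a|\mathbf W||\mathbf y-\mathbf y'|$ entrywise. Iterating gives
$$
|\mathbf y-\mathbf y'|\le\mathbf G\mathbf e,\qquad|\mathbf z-\mathbf z'|\le a^{-1}\mathbf G\mathbf e. \tag{A.2}
$$
We may thus take $c_{ik}=C(1\{d(i,k)\le R\}+G_{ik})$. The $(i,k)$ entry of $|\mathbf W|^m$ vanishes when $d(i,k)>m$, so Assumption 1 gives the bounds on the sums. The variance bound follows from the Efron–Stein inequality. $\square$

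**Proof of Theorem 3.2.** *Rate.* Put $\tau_N=\mathbb ES_N$ and $\delta_N=\sup_{|b|\le1}|S_N(b)-\tau_N(b)|$. Then
$$
\delta_N\le|S_N(0)-\tau_N(0)|+\int_{-1}^1|S_N'(b)-\tau_N'(b)|\,db,
$$
so $\mathbb E\delta_N^2\le C/N$ by Proposition A.2. By Theorem 3.1 and the definition of $\widehat\psi$,
$$
c|\widehat\psi-\psi|\le|\tau_N(\widehat\psi)|\le|S_N(\psi)|+\delta_N\le2\delta_N. \tag{A.3}
$$
This proves the first claim.

*Linearisation.* The continuous function $D_N$ does not change sign. Hence $\tau_N(-1)$ and $\tau_N(1)$ have opposite signs, and both are at least $c(1-a)$ in absolute value. It follows that $S_N(\widehat\psi)=0$ with probability tending to one.

Continuity of $D_N$ also gives $\tau_N'(\psi)=-D_N(\psi)$. Since $S_N'$ is Lipschitz, Proposition A.2 yields $S_N'(b)=-D_N(\psi)+O_p(N^{-1/2})$ uniformly between $\psi$ and $\widehat\psi$. In particular, $\widehat D=-S_N'(\widehat\psi)$ is consistent. The mean value theorem gives
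$$
\sqrt N\,D_N(\psi)(\widehat\psi-\psi)=\sqrt N\,S_N(\psi)+o_p(1). \tag{A.4}
$$

*Normality.* Let $s_i=v_iu_i(\psi)$, which has mean zero by Theorem 3.1. Let $s_i^{(k)}$ be its value when $\xi_k$ is replaced by an independent copy. Then $\sum_is_i=\sum_kM_k$, where
$$
M_k=\mathbb E\Big[\sum_i\big(s_i-s_i^{(k)}\big)\,\Big|\,\xi_1,\dots,\xi_k\Big].
$$
These are martingale differences, with $|M_k|\le C$ and $\sum_k\mathbb EM_k^2=N\sigma_N^2$.

Fix $\epsilon\in(0,1)$. Choose $m'\ge R$ with $r^{m'}\le\epsilon$, and then $m\ge m'+R$ with $n_{m'}r^{m-m'}\le\epsilon$. By Proposition A.2, the terms of $M_k$ with $d(i,k)>m'$ total at most $C\epsilon$. Changing all $\xi_l$ with $d(k,l)>m$ alters each of the other terms by at most $Cr^{m-m'}$.

Thus $M_k$ is within $C\epsilon$ of a bounded function of $\{\xi_l:d(k,l)\le m\}$. Two such functions are independent when their centres are more than $2m$ apart. Therefore
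$$
\operatorname{Var}\Big(\frac1N\sum_kM_k^2\Big)\le\frac{Cn_{2m}}N+C\epsilon .
$$
Letting $N\to\infty$ and then $\epsilon\to0$ shows that $\sum_kM_k^2/(N\sigma_N^2)\to_p1$. McLeish's theorem gives $\sqrt NS_N(\psi)/\sigma_N\to_dN(0,1)$.

*Variance estimation.* Let $\widetilde\sigma^2$ be $\widehat\sigma^2$ with $\psi$ in place of $\widehat\psi$. Since $n_{m_N}=N^{o(1)}$,
$$
|\widehat\sigma^2-\widetilde\sigma^2|\le Cn_{m_N}|\widehat\psi-\psi|=o_p(1).
$$
Changing one $\xi_k$ changes $\widetilde\sigma^2$ by at most $Cn_{m_N}/N$. Hence $\operatorname{Var}(\widetilde\sigma^2)\le Cn_{m_N}^2/N\to0$.

Applying the martingale decomposition to $s_i$ and $s_j$ separately gives $|\mathbb Es_is_j|\le\sum_kc_{ik}c_{jk}$. If $d(i,j)>m_N$, every $k$ is farther than $m_N/2$ from $i$ or from $j$. Hence, for large $N$,
$$
|\mathbb E\widetilde\sigma^2-\sigma_N^2|\le\frac2N\sum_k\Big(\sum_{i:\,d(i,k)>m_N/2}c_{ik}\Big)\Big(\sum_jc_{jk}\Big)\le Cr^{m_N/2}\to0.
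$$
Combining these results with (A.4) completes the proof. $\square$

**Proof of Proposition 3.1.** Conditional on $J_i=1$, the doses remain independent and those of the neighbours of $i$ have mean $\mu_\ell$. This gives Assumption 4(a).

*Overlap.* Hold $y_i$ at zero. Set $e_k=\bar\beta|x_k|+H$ for $k\ne i$, and $e_i=0$. As in (A.2), the outcomes satisfy $|\mathbf y|\le\mathbf G\mathbf e$, so
$$
|Z_i(0)|\le\sum_{m\ge0}a^m(|\mathbf W|^{m+1}\mathbf e)_i.
$$
Terms with $m<R$ involve only units within distance $R$ of $i$. Thus, on $\{J_i=1\}$,
$$
|Z_i(0)|\le\frac{H+\bar\beta\ell+a^R\bar\beta L}{1-a}.
$$
For $|t|\le\ell$ and $|b|\le1$, (2.4) implies
$$
|\tilde z_i|\le\frac{|Z_i(0)|+a\ell}{1-a},\qquad\underline\beta|x_i^*|\le\ell+H+(1+a)|\tilde z_i|.
$$
As $\ell\to0$ and $R\to\infty$, the resulting bound on $\underline\beta|x_i^*|$ tends to
$$
\frac{H(2-a+a^2)}{(1-a)^2}\le\frac{2H}{(1-a)^2}<\underline\beta L.
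$$
We can therefore fix $\ell<L$ and $R$ such that Assumption 4(b) holds for all admissible types.

*Relevance.* Under Assumption 5(a)–(b), the contraction defining $Z_i$ is monotone. Raising $x_j$ by $\delta>0$ therefore lowers no outcome and raises $y_j$ by at least $\underline\beta\delta$. So $Z_i(y)$ rises by at least $w_{ij}\underline\beta\delta$ for every $y$. The map $z\mapsto z-Z_i(t+bz)$ is increasing and $2$-Lipschitz. It follows that
$$
\tilde z_i(t,b)\text{ rises by at least }w_{ij}\underline\beta\delta/2. \tag{A.5}
$$
Conditioning on $J_i=1$ and on everything except $x_j$, for each neighbour $j$ in turn, gives
$$
\mathbb E[v_i\tilde z_i(t,b)]\ge\tfrac12\underline\beta\,\mathbb P(J_i=1)\operatorname{Var}(x_1\mid|x_1|\le\ell)\sum_jw_{ij}^2.
$$
Since $\mathbb P(J_i=1)\ge(2\ell\underline f)^{n_R}$ and $\kappa_i\ge1/\bar\beta$, Assumption 4(c) follows.

*Nondegeneracy.* Let $I=\{i:\sum_jw_{ij}^2\ge c_w/2\}$. Then $|I|\ge c_wN/2$. For $i\in I$, $v_i$ is bounded and $\mathbb Ev_i^2\ge c$, so $\mathbb P(|v_i|\ge c_1)\ge c$ for some fixed $c_1>0$.

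Choose $I'\subset I$ with $|I'|\ge|I|/n_{2R}$ such that the balls $B_i$ of radius $R$ around its members are disjoint. Write $\mathcal S=\sum_js_j$. Centred projections on disjoint blocks of independent variables are orthogonal, so
$$
\operatorname{Var}(\mathcal S)\ge\sum_{i\in I'}\operatorname{Var}\big(\mathbb E[\mathcal S\mid x_{B_i}]\big). \tag{A.6}
$$
As $x_i$ varies in $(-\ell,\ell)$, every $J_j$ is constant. By (A.2), the column bound on $\mathbf G$ and Assumption 3, $\mathcal S$ then equals $-v_i1\{x_i>0\}/f(0)$ plus a $C$-Lipschitz function of $x_i$. The same holds for $\mathbb E[\mathcal S\mid x_{B_i}]$.

Suppose $|v_i|\ge c_1$. For a sufficiently small fixed $\delta$, the values of this conditional expectation on $x_i\in(0,\delta)$ and on $x_i\in(-\delta,0)$ differ by at least $c_1/(2f(0))$. Each interval has probability at least $\underline f\delta$. Every term in (A.6) is therefore at least $c$, and so $\sigma_N^2\ge c$. $\square$

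**Proof of Theorem 3.3.** (a) Take $\beta_i=1$ and $h_i(z)=aB_iz$, where the $B_i$ are i.i.d. Bernoulli$(p)$. Compare $p=1/2$ with $p=1/2+1/(4\sqrt N)$. The chi-squared divergence between the two laws of $(B_i)_{i\le N}$ is at most $e^{1/4}-1$. The total variation distance between the laws of the data is therefore less than $1/2$. The values of $\psi$ differ by $a/(4\sqrt N)$, and the usual two-point bound gives the result.

(b) Put $\rho=a/2$. In the first model, let $h_i(z)=\zeta_iH+\rho z$, where the $\zeta_i$ are independent uniform signs. If $i$ is paired with $j$, then
$$
z_i=\frac{x_j+\zeta_jH+\rho(x_i+\zeta_iH)}{1-\rho^2}.
$$
When $\zeta_i=\zeta$, the exposure lies in a set $A_\zeta$ consisting of two intervals. Their centres are $H(\pm1+\rho\zeta)/(1-\rho^2)$ and their radius is $L/(1-\rho)$. Since $\rho<1/2$ and $L\le\rho H/3$,
$$
\operatorname{dist}(A_+,A_-)\ge\frac{2\rho H-2L(1+\rho)}{1-\rho^2}\ge\rho H,\qquad A_+\subset[-7H/3,\,7H/3].
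$$
Define $\chi(z)=\min\{1,\operatorname{dist}(z,A_+)/(\rho H)\}$. This function is zero on $A_+$. It equals one on $A_-$ and for $|z|\ge3H$. With $\vartheta=\rho^2/8$, set
$$
q_+(z)=2\vartheta z\chi(z),\qquad q_-(z)=2\vartheta z\{1-\chi(z)\}.
$$
Each $q_\zeta$ vanishes on $A_\zeta$ and at zero. Its Lipschitz constant is at most $2\vartheta(1+3/\rho)\le\rho$.

In the second model, let $h_i(z)=\zeta_iH+\rho z+q_{\zeta_i}(z)$. These responses are nondecreasing and $a$-Lipschitz, and their mean is $(\rho+\vartheta)z$. For all doses and signs, the equilibrium of the first model also solves the second. By uniqueness, the two models generate the same data. Their values of $\psi$ differ by $\vartheta=a^2/32$. $\square$

**Proof of Proposition 4.1.** Let $\gamma_{ij}=\partial Z_i(0)/\partial x_j$ and $\gamma_i=\sum_jw_{ij}\gamma_{ij}$. Both $\gamma_i$ and $g_i$ are independent of $\psi_i$. Nonnegativity of the weights and slopes gives
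$$
\gamma_i\ge\sum_jw_{ij}^2,\qquad \sum_jw_{ij}\psi_jw_{ji}\le g_i\le a.
$$
Write $\sigma_x^2=\operatorname{Var}(x_1)$. By (2.3),
$$
\mathbb E[\bar x_iz_i\mid\omega]=\frac{\sigma_x^2\gamma_i}{1-\psi_ig_i},\qquad
\mathbb E[\bar x_i(y_i-\psi z_i)\mid\omega]=\frac{\sigma_x^2\gamma_i(\psi_i-\psi)}{1-\psi_ig_i}.
$$
The map $p\mapsto(1-pg_i)^{-1}$ has derivative at least $g_i$ on $[0,a]$. Its covariance with $\psi_i$, given the other types, is thus at least $g_i\operatorname{Var}(\psi_1)$. Hence
$$
\mathbb E[\bar x_i(y_i-\psi z_i)]\ge\sigma_x^2\,\psi\operatorname{Var}(\psi_1)\sum_jw_{ij}^2\sum_jw_{ij}w_{ji}.
$$
Also, $\sum_j\partial z_i/\partial x_j\le1/(1-a)$, so $N^{-1}\sum_i\mathbb E[\bar x_iz_i]$ lies between $\sigma_x^2c_w$ and $\sigma_x^2/(1-a)$. The numerator and denominator of $\widehat\psi_{IV}-\psi$ are averages of local arrays. Proposition A.2 completes the proof. $\square$

**Proof of Proposition 4.2.** Equation (A.1) holds for every admissible realisation of the types. Since $\mathbb E[v_i\mid\omega]=0$,
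$$
\mathbb E[v_iu_i(b)\mid\omega]=\beta_i^{-1}(\psi_i-b)\,\mathbb E\Big[v_i\int\tilde z_i(t,b)K(t)\,dt\,\Big|\,\omega\Big].
$$
The exposure $\tilde z_i$ is affine in the doses, with slopes that do not involve the intercepts. Thus $\mathbb E[S_N(b)\mid\omega]$ and its derivative in $b$ are the same as in the model with all intercepts set to zero. That model satisfies Assumption 2.

Theorem 3.1 therefore gives the same $\tau_N$. Proposition A.2 bounds the variances of these two conditional expectations by $C/N$. The conditional variances of $S_N(b)$ and $S_N'(b)$ given $\omega$ are also at most $C/N$, by the Efron–Stein inequality applied to the doses. Hence $\mathbb E\delta_N^2\le C/N$, and (A.3) applies. $\square$

**Proof of Theorem 4.1.** Here constants may also depend on $k\geq1$. For $i\in I$, choose $\pi(i)$ to maximise $w_{ij}$ over $j$, so that $w_{i\pi(i)}\ge c_w/2$.

Using orthogonal polynomials, choose polynomials $p_j$ and Lipschitz functions $K_n$ supported on $[-\ell,\ell]$ such that
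$$
\mathbb E[x_1^mp_j(x_1)\mid|x_1|\le\ell]=1\{m=j\}\quad(m\le j),\qquad\int t^mK_n(t)\,dt=1\{m=n\}\quad(m\le n).
$$
Consider a polynomial in $(x_{\pi(i)},t)$ of total degree at most $j+n$. Integrating it against $p_j(x_{\pi(i)})K_n(t)$, conditionally on $J_i=1$, extracts its coefficient on $x_{\pi(i)}^jt^n$.

Define
$$
\begin{aligned}
U_i^{kj}(b)&=J_ip_j(x_{\pi(i)})\,\frac{kx_i^{k-1}}{f(x_i)}\int K_{k-j}(t)\big(1\{x_i>0\}-1\{y_i-bz_i>t\}\big)\,dt,\\
Q_i^{jm}(b)&=J_ip_j(x_{\pi(i)})\,\frac{z_i^{j+m}K_m(y_i-bz_i)}{f(x_i)}.
\end{aligned}
$$
Power weights of the first kind are used for binary data by Lewbel et al. (2011). Proposition A.1 and overlap give
$$
\begin{aligned}
\mathbb E[U_i^{kj}(b)\mid\omega,x_{-i}]&=J_ip_j(x_{\pi(i)})\int K_{k-j}(t)\,(x_i^*)^k\,dt,\\
\mathbb E[Q_i^{jm}(b)\mid\omega,x_{-i}]&=J_ip_j(x_{\pi(i)})\int K_m(t)\,\tilde z_i^{\,j+m}\,\partial_tx_i^*\,dt.
\end{aligned}
$$
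The second line uses the change of variables $x_i=x_i^*(t,b)$.

Now set $b=\psi$. The exposure $\tilde z_i$ is affine in $(x_{\pi(i)},t)$. Its slopes, $\alpha_i$ and $\lambda_i$, depend only on the other units' types, and $\alpha_i\ge c$ by (A.5). The corresponding slopes of $x_i^*$ are
$$
\beta_i^{-1}(\psi-\psi_i)\alpha_i\qquad\text{and}\qquad\beta_i^{-1}\{1+(\psi-\psi_i)\lambda_i\}.
$$
By (2.2), the second slope has conditional mean $\kappa=\mathbb E\beta_i^{-1}$ given the other types.

Let bars denote averages over $I$, and put
$$
\Gamma_{jm}=\frac1{|I|}\sum_{i\in I}\mathbb P(J_i=1)\,\mathbb E[\alpha_i^j\lambda_i^m].
$$
Extracting coefficients gives
$$
\mathbb E\bar Q^{jm}(\psi)=\kappa\binom{j+m}{j}\Gamma_{jm},\qquad
\mathbb E\bar U^{kj}(\psi)=\binom kj\sum_{m=0}^{k-j}\binom{k-j}{m}\Gamma_{jm}\,\theta_{k,j+m}. \tag{A.7}
$$
The quantity $\Gamma_{00}$ is known and bounded away from zero. The first set of equations therefore determines $\kappa$, and then every $\Gamma_{jm}$. The second set is a triangular system for $(\theta_{k0},\dots,\theta_{kk})$ with diagonal entries bounded away from zero.

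All summands are local and Lipschitz in $b$. By Proposition A.2 and Theorem 3.2, $\bar U^{kj}(\widehat\psi)$ and $\bar Q^{jm}(\widehat\psi)$ estimate the left sides of (A.7) with error $O_p(N^{-1/2})$. Solving the sample version of (A.7) proves the first claim.

Finally, the $\theta_{kj}$ are all the mixed moments of the bounded vector
$$
(A_i,B_i)=\big(\beta_i^{-1},\ \beta_i^{-1}(\psi-\psi_i)\big),
$$
and $\varphi(\beta_i,\psi_i)=\varphi(1/A_i,\psi-B_i/A_i)$. Approximate the right side uniformly by polynomials in $(A_i,B_i,\psi)$ on a compact set on which $A_i\ge1/\bar\beta$. The expectation of each polynomial is $\sqrt N$-estimable. Letting the approximation error tend to zero sufficiently slowly gives a consistent estimator of $\mathbb E\varphi(\beta_i,\psi_i)$. $\square$
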